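\documentclass[a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\D}{{\mathcal D}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Born--Oppenheimer molecular dynamics]
{The Cauchy problem for Born--Oppenheimer\\
molecular dynamics with degenerate ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the motion of classical nuclei driven by an electronic ground
state, for the Hartree--Fock model in the whole space and for the
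Kohn--Sham LDA model in a periodic cell. We do not assume that the
ground state is unique or nondegenerate, or that there is a spectral
gap. We prove that for every initial datum there is a global evolution
in which, at almost every time, the force is exerted by an actual
ground state and is not merely an average of such forces. It is
obtained as a limit of the Verlet scheme, whose accelerations are shown
to converge strongly. We also prove that for almost every initial datum
the trajectory of the nuclei is unique and the scheme converges with
order one. The last two results hold for Newton's equation with a
general semiconcave potential, and in this class the order is optimal.
\end{abstract}
\maketitle

\section{INTRODUCTION}

This paper deals with the equations of ab initio molecular dynamics in
the Born--Oppenheimer, or adiabatic, approximation. The unknowns are
the positions $x(t)\in\R^n$ of the nuclei, in mass-weighted
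coordinates, and the state $\gamma(t)$ of the electrons. Given the
energy $E(x,\gamma)$, they have to satisfy
\begin{equation}\label{BO}
\begin{cases}
\ddot x(t)=-\partial_xE(x(t),\gamma(t))\,,\\
\gamma(t)\ \text{ minimizes }\ E(x(t),\cdot)\,,\\
x(0)=x_0\,,\quad \dot x(0)=v_0\,.
\end{cases}
\end{equation}
We take for $E$ the Hartree--Fock energy in $\R^3$, or the Kohn--Sham
energy in the local density approximation (LDA) on a torus. In both
cases the nuclei are point charges.

These minimum problems are not convex. The minimizers, called ground
states, are not known to be unique or to depend continuously on $x$,
and both properties are expected to fail at symmetric configurations
and at crossings of energy levels. Thus the potential
$U(x):=\min E(x,\cdot)$ need not be differentiable, and (\ref{BO}) is
the differential inclusion
\begin{equation}\label{incl}
-\ddot x\in P(x):=\{\partial_xE(x,\gamma):
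\gamma\text{ is a ground state at }x\}\,.
\end{equation}
Its right-hand side is upper semicontinuous, but it need not be
continuous or convex. Such inclusions in general have no solution.

The Cauchy problem has been studied mainly for a different,
nonadiabatic, model, in which the minimum problem is replaced by a time
dependent Schr\"odinger-type equation. Canc\`es and Le Bris \cite{CLB}
proved its global well-posedness in the Hartree--Fock case; see
\cite{Bau} for equations of Kohn--Sham type and \cite{LBL} for a survey
of the subject. As far as we know, the solvability of (\ref{BO}) for
arbitrary data has remained open. Three kinds of partial results are
available.
\begin{itemize}
\item As long as the ground state is unique and nondegenerate,
(\ref{BO}) is an ordinary differential equation. A condition of this
kind is assumed by Bornemann and Sch\"utte \cite{BS}.
\item Filippov's theory \cite{Fil} solves (\ref{incl}) with $P(x)$
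replaced by its convex hull. This does not solve (\ref{BO}), because an
average of ground states need not be a ground state.
\item The theory of flows of nonsmooth vector fields \cite{Bou,Amb,CJ},
applied to Born--Oppenheimer potentials in \cite{AFFGP}, gives
trajectories for almost every datum. It gives uniqueness only within a
class of flows which do not compress the Lebesgue measure. For general
divergence-free Sobolev fields this does not imply that almost every
trajectory is unique \cite{BCD}.
\end{itemize}

We solve (\ref{BO}) by means of the time discretization commonly used
in simulations. Given a time step $\delta>0$, at each step we choose
\emph{any} ground state $\gamma_i$ at $x_i$, we put
$p_i:=\partial_xE(x_i,\gamma_i)$, and we follow the Verlet scheme
\begin{equation}\label{verlet}
x_{i+1}=x_i+\delta v_i-\frac{\delta^2}{2}\,p_i\,,\qquad
v_{i+1}=v_i-\frac{\delta}{2}\,(p_i+p_{i+1})\,.
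\end{equation}
Our main result (Theorem~\ref{main}) says that, for every datum, all
limits of this scheme solve (\ref{BO}). In particular a global solution
always exists. For almost every datum the trajectory $x(t)$ is unique,
it satisfies a Lipschitz estimate with respect to perturbations of the
datum, and the error of the scheme is $O(\delta)$.

To prove existence we have to exclude fast oscillations of the discrete
forces. For first order cyclically monotone inclusions, Bressan,
Cellina, and Colombo \cite{BCC} excluded oscillations by using the
chain rule to obtain the convergence of $L^2$ norms. We follow this
idea, but here the first derivative of $U(x(t))$ gives only the
conservation of energy, and we need the second one. To compute it one
would like to differentiate the minimizer with respect to time,
although it may be degenerate and discontinuous. We show by an argument
of Sard type that the differentiated equations can nevertheless be
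solved at almost every time (Lemma~\ref{diff}). This leads to the
strong convergence of the forces (Proposition~\ref{strong}).

For uniqueness we minimize the action on a short time interval, with a
quadratic penalization of both endpoints. This is Minty's
parametrization \cite{Min} of a monotone graph. It shows that the set
of all trajectories is a Lipschitz image of $\R^{2n}$, to which we can
apply the area formula. The outcome is a stability estimate which holds
also for approximate trajectories (Proposition~\ref{stab}).

In Section~\ref{electrons} we show that the two electronic models
satisfy the hypotheses of these results. We use Hunziker's distortion
\cite{Hun} and a Lyapunov--Schmidt reduction; for fixed nuclei, the
Fredholm property of the Hartree--Fock equations was exploited in a
similar way by Ashida \cite{Ash}. In Section~\ref{example} an example
shows that, under our abstract hypotheses, the exceptional set of data
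cannot be removed and the order of convergence cannot be improved.

\section{NOTATION AND PRELIMINARIES}\label{prelim}

A function $U\colon\R^n\to\R$ is \emph{$\Lambda$-semiconcave}, with
$\Lambda>0$, if $U-\frac\Lambda2|\cdot|^2$ is concave. Its
superdifferential $D^+U(x)$ is then the nonempty compact convex set of
all $p$ such that
\begin{equation}\label{sc}
U(\xi)\le U(x)+p\cdot(\xi-x)+\tfrac\Lambda2|\xi-x|^2
\qquad\forall\,\xi\in\R^n\,.
\end{equation}
Both notions can be localized; see \cite{CS}.

Let $\Om\subset\R^n$ be open. We call $U\colon\Om\to\R$
\emph{admissible} if it is locally semiconcave, it is bounded from
below, and it tends to $+\infty$ at every point of $\partial\Om$. A
\emph{relaxed solution} on $[0,T]$ is a curve $x\colon[0,T]\to\Om$ of
class $W^{2,\infty}$ with $-\ddot x\in D^+U(x)$ a.e. Wherever the
Lipschitz function $U(x(t))$ is differentiable, its derivative equals
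$p\cdot\dot x(t)$ for every $p\in D^+U(x(t))$. Hence
\begin{equation}\label{energy}
\tfrac12|\dot x(t)|^2+U(x(t))\quad
\text{is constant along every relaxed solution.}
\end{equation}

A \emph{discrete evolution} with step $\delta\in(0,1]$ is a sequence
satisfying (\ref{verlet}) with $p_i\in D^+U(x_i)$. We put
$t_i:=i\delta$ and define the interpolation $x^\delta$ by
$$
x^\delta(0)=x_0\,,\qquad \dot x^\delta(0)=v_0\,,\qquad
\ddot x^\delta(t)=-p_i\quad\text{for }|t-t_i|<\delta/2\,.
$$
A direct computation gives
\begin{equation}\label{interp}
x_{i\pm1}=x_i\pm\delta v_i-\tfrac{\delta^2}2p_i\,,\qquad
\dot x^\delta(t_i)=v_i\,,\qquad
x^\delta(t_i)=x_i+\tfrac{\delta^2}8(p_0-p_i)\,.
\end{equation}

Suppose for the moment that $U$ is $\Lambda$-semiconcave on $\R^n$ and
has compact support, so that it is Lipschitz. We set
\begin{equation}\label{omega}
\omega(x,p):=\sup_{\xi\in\R^n}
\big\{U(\xi)-U(x)-p\cdot(\xi-x)-\Lambda|\xi-x|^2\big\}\,.
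\end{equation}
This function is nonnegative, continuous, and convex in $p$. It
vanishes if and only if $p\in D^+U(x)$. The \emph{defect} of a curve
$y\in W^{2,\infty}(0,T;\R^n)$ is
$$
\D_T(y):=\int_0^T\omega(y(t),-\ddot y(t))\,dt\,.
$$
It vanishes exactly on relaxed solutions. The summation by parts in the
next proof is analogous to the one used in error estimates for gradient
flows \cite{NSV}.

\begin{lemma}\label{defect}
Let $U$ be semiconcave with compact support. Then every discrete
evolution satisfies $\D_T(x^\delta)\le C\delta^2$, where $C$ depends
only on $U$, $T$, and $(x_0,v_0)$. For a fixed datum, every sequence
$x^\delta$ with $\delta\to0$ has a subsequence which converges
weakly$^*$ in $W^{2,\infty}(0,T;\R^n)$ to a relaxed solution.
\end{lemma}

\begin{proof}
Let $k:=\lceil T/\delta\rceil$. For $i\le k$ the vectors $p_i$, $v_i$,
$x_i$ are bounded uniformly in $\delta$. The functions
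$$
\beta_i(x):=U(x_i)+p_i\cdot(x-x_i)+\tfrac\Lambda2|x-x_i|^2-U(x)
$$
are convex, nonnegative, and equi-Lipschitz on bounded sets, and
$\beta_i(x_i)=0$. From (\ref{sc}) at $x_i$ and from
$|\xi-x_i|^2\le2|\xi-x|^2+2|x-x_i|^2$ we get
$$
\omega(x,p_i)\le\beta_i(x)+\tfrac\Lambda2|x-x_i|^2\,.
$$
For $t\in[t_i,t_{i+1}]$ the point $x^\delta(t)$ lies within $C\delta^2$
of the segment $[x_i,x_{i+1}]$. By convexity, a.e.\ on this interval
$$
\omega(x^\delta,-\ddot x^\delta)\le
\beta_i(x_{i+1})+\beta_{i+1}(x_i)+C\delta^2\le
\delta\,(p_i-p_{i+1})\cdot w_i+C\delta^2\,,
$$
where $w_i:=(x_{i+1}-x_i)/\delta$. Since $w_i-w_{i-1}=-\delta p_i$,
$$
\sum_{i=0}^{k-1}(p_i-p_{i+1})\cdot w_i=
p_0\cdot w_0-p_k\cdot w_{k-1}-\delta\sum_{i=1}^{k-1}|p_i|^2\le C\,.
$$
This proves the estimate. The curves $x^\delta$ are bounded in
$W^{2,\infty}$, and $\D_T$ is sequentially weakly$^*$ lower
semicontinuous because $\omega$ is continuous and convex in $p$. The
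last assertion follows.
\end{proof}

The next lemma reduces the general case to that of compact support.

\begin{lemma}\label{cutoff}
Let $U$ be admissible, let $B\subset\Om\times\R^n$ be compact, and let
$T>0$. There is a semiconcave function $\tilde U$ with compact support
such that, for every datum in $B$,
\begin{itemize}
\item[(a)] $U$ and $\tilde U$ have the same relaxed solutions on
$[0,T]$;
\item[(b)] for $\delta$ small enough, every discrete evolution for $U$
remains in $\Om$ up to the index $\lceil T/\delta\rceil$, and up to
this index it is a discrete evolution for $\tilde U$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{energy}), all relaxed solutions with data in $B$, defined on
intervals $[0,T']\subset[0,T]$, have uniformly bounded speed and take
values in a fixed compact set $\Sigma\subset\Om$. Let
$0\le\chi\in C_c^\infty(\Om)$ be equal to $1$ on an open set
$O\supset\Sigma$. Then $\tilde U:=\chi U$ is semiconcave, by the
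Leibniz rule. A relaxed solution for $\tilde U$ is a relaxed solution
for $U$ as long as it lies in $O$, so it cannot leave $\Sigma$. This
proves (a).

Suppose that, for a sequence $\delta\to0$, some discrete evolution for
$U$ leaves $O$ at an index $i\le\lceil T/\delta\rceil$. From the first
such index we continue it with supergradients of $\tilde U$. We obtain
discrete evolutions for $\tilde U$. By Lemma~\ref{defect} and (a), a
subsequence converges uniformly to a curve in $\Sigma$, which is a
contradiction. This proves (b).
\end{proof}

\section{BORN--OPPENHEIMER EVOLUTIONS}\label{evol}

In this section we describe the two models and state the main result.

Let $X=\R^3$ and $G(r)=1/|r|$, or else let $X$ be the quotient of
$\R^3$ by a lattice and let $G$ be the solution with zero mean of
$-\Delta G=4\pi(\delta_0-1/|X|)$. We consider $N$ electrons and $K$
nuclei, with charges $Z_a>0$, masses $M_a>0$, and positions
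$R_a\in\R^3$. We set $n:=3K$ and $x:=(\sqrt{M_a}\,R_a)_{a=1}^K$, and we
regard functions of $R$ also as functions of $x$. The open set
$\Om\subset\R^n$ consists of the configurations in which the nuclei
occupy distinct points of $X$.

An electronic state is a self-adjoint operator $\gamma\ge0$ on
$L^2(X;\mathbb C)$ with $\Tr\gamma=N$ and $\Tr(-\Delta\gamma)<\infty$.
We denote its kernel by $\gamma(r,r')$ and its density by
$\rho_\gamma$, and we set
\begin{align*}
E_0(R,\gamma):={}&\frac12\Tr(-\Delta\gamma)
-\sum_aZ_a\int G(r-R_a)\rho_\gamma(r)\,dr\\
&+\frac12\iint G(r-r')\rho_\gamma(r)\rho_\gamma(r')\,dr\,dr'
+\sum_{a<b}Z_aZ_b\,G(R_a-R_b)\,.
\end{align*}
The set $\St$ of allowed states and the energy $E$ are as follows.
\begin{itemize}
\item[(HF)] \emph{Hartree--Fock model}, written as usual without spin.
Here $X=\R^3$ and $\sum_aZ_a>N-1$, which includes all neutral
molecules and positive ions. The set $\St$ consists of the states which
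are orthogonal projections, and
$$
E(R,\gamma):=E_0(R,\gamma)
-\frac12\iint G(r-r')|\gamma(r,r')|^2\,dr\,dr'\,.
$$
\item[(KS)] \emph{Kohn--Sham LDA model}, at zero temperature and with
fractional occupations allowed. Here $X$ is a torus, $\St$ consists of
the states with $\gamma\le2$, and
$$
E(R,\gamma):=E_0(R,\gamma)+\int g(\rho_\gamma)\,dr\,,
$$
where $g\in C^1([0,\infty))\cap C^\infty((0,\infty))$ and
$|g'(s)|\le C(1+s^{1/3})$. The basic example is the Dirac exchange
$g(s)=-c\,s^{4/3}$.
\end{itemize}
A \emph{ground state} at $x$ is a minimizer of $E(x,\cdot)$ on $\St$.
We define $U$ and $P$ as in the introduction.

\begin{definition}\label{defBO}
A \emph{Born--Oppenheimer evolution} is a pair $(x,\gamma)$, where
$x\colon[0,\infty)\to\Om$ is of class $W^{2,\infty}_{\rm loc}$ and
$\gamma\colon[0,\infty)\to\St$ is measurable for the trace norm, such
that for a.e.\ $t$ the state $\gamma(t)$ is a ground state at $x(t)$
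and $\ddot x(t)=-\partial_xE(x(t),\gamma(t))$. We call $x$ its
\emph{trajectory}.
\end{definition}

\begin{theorem}\label{main}
Consider either {\rm(HF)} or {\rm(KS)}. For every
$(x_0,v_0)\in\Om\times\R^n$ the following properties hold.
\begin{itemize}
\item[(a)] There exists a Born--Oppenheimer evolution with $x(0)=x_0$
and $\dot x(0)=v_0$. Along every evolution
$\frac12|\dot x|^2+U(x)$ is constant.
\item[(b)] Let $T>0$. For $\delta$ small the scheme (\ref{verlet}) is
well defined on $[0,T]$, however the ground states are chosen. Every
sequence $x^\delta$ with $\delta\to0$ has a subsequence which converges
strongly in $H^2(0,T;\R^n)$ to the trajectory of an evolution.
\end{itemize}
Moreover there is a Lebesgue null set
$\mathcal N\subset\Om\times\R^n$ such that the following properties
hold for $(x_0,v_0)\notin\mathcal N$.
\begin{itemize}
\item[(c)] All evolutions with datum $(x_0,v_0)$ have the same
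trajectory $x$.
\item[(d)] For every $T>0$ there is a constant $C$, depending on $T$
and on the datum, such that
$$
\|y-x\|_{H^1(0,T)}\le C\,\big(|y(0)-x_0|+|\dot y(0)-v_0|\big)
$$
for every trajectory $y$ whose datum is close enough to $(x_0,v_0)$,
and
$$
\|x^\delta-x\|_{H^1(0,T)}+\max_{t_i\le T}|x_i-x(t_i)|\le C\,\delta
$$
for every $\delta$ small enough and every choice of the ground states.
\end{itemize}
\end{theorem}

The electronic problem enters the proof only through the admissibility
of $U$ and the following property.

\begin{definition}\label{ft}
Let $U\colon\Om\to\R$ and let $P(x)\subset\R^n$ be nonempty for every
$x\in\Om$. The pair $(U,P)$ is of \emph{finite type} if every point of
$\Om$ has an open neighbourhood $W$ for which there are an open set
$A\subset\R^m$, a compact set $A_0\subset A$, and a function
$e\in C^\infty(W\times A)$ such that $e(x,z)\ge U(x)$ on $W\times A$
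and
$$
P(x)=\{\partial_xe(x,z):z\in Z(x)\}\,,\qquad\text{where }\
Z(x):=\{z\in A_0:e(x,z)=U(x)\}\,.
$$
\end{definition}

In this case $U=\min_{z\in A_0}e(\cdot,z)$ on $W$. Hence $U$ is locally
semiconcave, $P(x)\subset D^+U(x)$, and the graph of $P$ is closed in
$\Om\times\R^n$. No condition is imposed on the structure of $Z(x)$ or
on the Hessian of $e$.

\begin{remark}\label{general}
The proofs of (a) and (b) apply to the inclusion $-\ddot x\in P(x)$
whenever $U$ is admissible and $(U,P)$ is of finite type. The proofs of
(c) and (d) apply to the relaxed solutions and to the discrete
evolutions of every admissible $U$. We do not treat the LDA model in
the whole space, where the density is not bounded away from the
singularity of $g$ at zero.
\end{remark}

\section{STRONG CONVERGENCE OF THE FORCES}\label{exist}

We begin with a variant of Sard's theorem in which one variable moves
along a nonsmooth curve. The induction is modelled on the proof of the
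classical theorem in \cite{Mil}. In the next two lemmas $I$ is an open
interval, $c\colon I\to\R^d$ is an arbitrary function, and $I_c$ is the
set of its differentiability points.

\begin{lemma}\label{sard}
Let $f(y,w)$ be a real $C^\infty$ function on an open set
$O\subset\R^d\times\R^m$. Call a pair $(t,w)$ critical if $t\in I_c$,
$(c(t),w)\in O$, and
$$
f=0\,,\qquad\partial_wf=0\,,\qquad\partial_yf\cdot\dot c(t)\ne0
\qquad\text{at }(c(t),w)\,.
$$
Then the times $t$ which occur in critical pairs form a null set.
\end{lemma}

\begin{proof}
We say that a critical pair is flat if
$\partial_w^\alpha f(c(t),w)=0$ for $|\alpha|\le m$. For a flat pair,
as $(t',w')\to(t,w)$ we have
\begin{align*}
f(c(t'),w')&=f(c(t),w')+
\big(\partial_yf(c(t),w)\cdot\dot c(t)+o(1)\big)(t'-t)\,,\\
f(c(t),w')&=O(|w'-w|^{m+1})\,.
\end{align*}
Hence there is an integer $j>|w|$ such that
\begin{equation}\label{flat}
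|t'-t|\le j\,|w'-w|^{m+1}
\end{equation}
for every critical pair $(t',w')$ with $|t'-t|<1/j$ and $|w'-w|<1/j$.
Consider the flat pairs for which this holds with a given $j$, and
whose times lie in a given interval of length less than $1/j$. Cover
$\{|w|\le j\}$ by $C\e^{-m}$ sets of diameter at most $\e<1/j$. By
(\ref{flat}), the times corresponding to one of these sets lie in an
interval of length $j\e^{m+1}$. So all these times form a set of outer
measure at most $Cj\e$. Letting $\e\to0$ and taking a countable union,
we see that the times of the flat pairs form a null set.

If $m=0$ all critical pairs are flat, and we proceed by induction on
$m$. For a critical pair which is not flat there are a multi-index
$\alpha$ and an index $l$ such that $(c(t),w)$ belongs to
$$
\{\partial_w^\alpha f=0\,,\ \partial_{w_l}\partial_w^\alpha f\ne0\}\,.
$$
By the implicit function theorem this set is the union of countably
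many smooth graphs $w_l=\theta(y,\hat w)$, where $\hat w\in\R^{m-1}$
collects the other components of $w$. Let $\hat f(y,\hat w)$ be the
restriction of $f$ to one of these graphs. At the points of the graph
where $\partial_wf=0$ we have $\partial_{\hat w}\hat f=0$ and
$\partial_y\hat f=\partial_yf$. Thus a critical pair $(t,w)$ with
$(c(t),w)$ on the graph gives a critical pair $(t,\hat w)$ for
$\hat f$. The conclusion follows from the inductive hypothesis.
\end{proof}

\begin{lemma}\label{diff}
Let $\Psi(y,z)$ be a $C^\infty$ map from an open subset of
$\R^d\times\R^m$ into $\R^l$. For a.e.\ $t\in I_c$ the following holds:
for every $z$ with $\Psi(c(t),z)=0$ there exists $\xi\in\R^m$ such that
$$
\partial_y\Psi(c(t),z)\,\dot c(t)+\partial_z\Psi(c(t),z)\,\xi=0\,.
$$
\end{lemma}

\begin{proof}
If there is no such $\xi$, some $\lambda\in\R^l$ is orthogonal to the
range of $\partial_z\Psi$ but not to $\partial_y\Psi\,\dot c(t)$. Then
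$(t,(z,\lambda))$ is a critical pair for
$f(y,(z,\lambda)):=\lambda\cdot\Psi(y,z)$, and Lemma~\ref{sard}
applies.
\end{proof}

\begin{proposition}\label{strong}
Let $(U,P)$ be of finite type. Consider a sequence of discrete
evolutions with $\delta\to0$ and $p_i\in P(x_i)$. Assume that
$x^\delta$ converges weakly$^*$ in $W^{2,\infty}(0,T;\R^n)$ to a curve
$x\colon[0,T]\to\Om$. Then $\ddot x^\delta\to\ddot x$ strongly in
$L^2(0,T;\R^n)$, and $-\ddot x(t)\in P(x(t))$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
Note that $x^\delta\to x$ in $C^1([0,T];\R^n)$. It is enough to prove
the strong convergence on an open interval $I\subset\subset(0,T)$ such
that $x(\overline I)$ lies in one of the sets $W$ of
Definition~\ref{ft}. For $\delta$ small and $t_i$ near $I$ we choose
$z_i\in Z(x_i)$ with $p_i=\partial_xe(x_i,z_i)$, and we put
$z^\delta(t):=z_i$ for $|t-t_i|<\delta/2$. Passing to a subsequence, we
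may assume that $z^\delta$ generates a Young measure $(\nu_t)_{t\in I}$
on $A_0$. By the continuity of $e$ and $U$, for a.e.\ $t$ the
probability measure $\nu_t$ is concentrated on $Z(x(t))$. Moreover
\begin{equation}\label{bary}
-\ddot x(t)=\int\partial_xe(x(t),z)\,d\nu_t(z)\,.
\end{equation}

\emph{Step 1: an upper bound for the second derivative of $U(x(t))$.}
Let $D^2e(x,z)[v,\xi]$ be the quadratic form of the full Hessian of
$e$, evaluated at the vector $(v,\xi)\in\R^n\times\R^m$. For every
integer $k\ge1$ the function
$$
q_k(x,z,v):=\min_{|\xi|\le k}D^2e(x,z)[v,\xi]
$$
is continuous. If $|\xi|\le k$ and $\delta$ is small, then
$U(x_{i\pm1})\le e(x_{i\pm1},z_i\pm\delta\xi)$, while
$U(x_i)=e(x_i,z_i)$. We expand $e$ at $(x_i,z_i)$, using the first
equality in (\ref{interp}), add the two inequalities, and minimize in
$\xi$. This gives
$$
\frac{U(x_{i+1})-2U(x_i)+U(x_{i-1})}{\delta^2}\le
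q_k(x_i,z_i,v_i)-|\partial_xe(x_i,z_i)|^2+C_k\delta\,.
$$
We multiply by $\delta\varphi(t_i)$, with
$0\le\varphi\in C_c^\infty(I)$, sum by parts, and let $\delta\to0$. We
find that $u(t):=U(x(t))$ satisfies, in the sense of distributions,
\begin{equation}\label{upper}
\ddot u\le h_k\,,\qquad
h_k(t):=\int\big(q_k(x(t),z,\dot x(t))
-|\partial_xe(x(t),z)|^2\big)\,d\nu_t(z)\,.
\end{equation}
As $h_1$ is bounded, $u$ is semiconcave on $I$. Its right derivative
$s(t)$ therefore exists everywhere and is differentiable a.e. Taking
absolutely continuous parts in (\ref{upper}), we get $\dot s\le h_k$
a.e.\ in $I$, for every $k$.

\emph{Step 2: a second order chain rule.}
We apply Lemma~\ref{diff} with
$$
c(t):=(x(t),\dot x(t),s(t))\,,\qquad
\Psi((x,v,s),z):=\big(\partial_ze(x,z),\ \partial_xe(x,z)\cdot v-s\big)\,.
$$
The set $I_c$ has full measure in $I$. Let $t\in I_c$ and
$z\in Z(x(t))$. Since $s$ is continuous at $t$, the function $u$ is
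differentiable at $t$. The nonnegative function
$(t',z')\mapsto e(x(t'),z')-u(t')$ vanishes at $(t,z)$, and hence
$\Psi(c(t),z)=0$. Therefore, for a.e.\ $t$ and for \emph{every}
$z\in Z(x(t))$, there is $\xi$ such that
\begin{gather*}
(\partial_x\partial_ze)\,\dot x+(\partial_z^2e)\,\xi=0\,,\\
\dot x\cdot(\partial_x^2e)\,\dot x
+\xi\cdot(\partial_x\partial_ze)\,\dot x
+\partial_xe\cdot\ddot x-\dot s=0\,.
\end{gather*}
Multiplying the first equation by $\xi$ and adding it to the second, we
obtain $D^2e[\dot x,\xi]=\dot s-\partial_xe\cdot\ddot x$. Consequently
\begin{equation}\label{chain}
\inf_kq_k(x(t),z,\dot x(t))\le
\dot s(t)-\partial_xe(x(t),z)\cdot\ddot x(t)
\qquad\forall\,z\in Z(x(t))\,.
\end{equation}

\emph{Step 3: conclusion.}
The sequence $q_k$ is nonincreasing. We let $k\to\infty$ in
$\dot s\le h_k$ by monotone convergence, and we use (\ref{chain}) and
(\ref{bary}). For a.e.\ $t\in I$ we get
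$$
\dot s(t)\le\dot s(t)+|\ddot x(t)|^2
-\int|\partial_xe(x(t),z)|^2\,d\nu_t(z)\,.
$$
It follows that
$$
\lim_{\delta\to0}\int_I|\ddot x^\delta|^2\,dt=
\int_I\int|\partial_xe(x(t),z)|^2\,d\nu_t(z)\,dt
\le\int_I|\ddot x|^2\,dt\,.
$$
Together with the weak convergence, this gives the strong convergence.
The argument applies to every subsequence, so the whole sequence
converges. Finally, a subsequence of $\ddot x^\delta$ converges a.e.,
and the inclusion follows because $P$ has closed graph.
\end{proof}

\section{STABILITY FOR ALMOST EVERY INITIAL DATUM}\label{unique}

Throughout this section $U$ is $\Lambda$-semiconcave on $\R^n$ and has
compact support. Our aim is the following estimate.

\begin{proposition}\label{stab}
Let $T>0$. For a.e.\ $\zeta\in\R^{2n}$ there are a relaxed solution $x$
on $[0,T]$ with $(x(0),\dot x(0))=\zeta$ and a constant $C_\zeta$ such
that
$$
\|y-x\|_{H^1(0,T)}\le
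C_\zeta\,\big(|(y(0),\dot y(0))-\zeta|+\D_T(y)^{1/2}\big)
$$
for every $y\in W^{2,\infty}(0,T;\R^n)$.
\end{proposition}

We fix $\tau>0$ such that $T/\tau$ is an integer and
$8\Lambda\tau^2\le1$. On $H^1(0,\tau;\R^n)$ we use the equivalent norm
$$
\|u\|_*^2:=\int_0^\tau|\dot u|^2\,dt+\frac{|u(0)|^2+|u(\tau)|^2}{\tau}\,.
$$
Since $|u(t)|^2\le2\tau\|u\|_*^2$, we have
\begin{equation}\label{poinc}
2\Lambda\int_0^\tau|u|^2\,dt\le\frac12\|u\|_*^2\,.
\end{equation}
For $y\in W^{2,\infty}(0,\tau;\R^n)$ we define
$$
\mathbf w(y):=\big(y(0)-\tau\dot y(0),\ y(\tau)+\tau\dot y(\tau)\big)
\in\R^{2n}\,.
$$
The next lemma is a version, for the action functional, of the theorems
of Minty \cite{Min} and of Br\o ndsted and Rockafellar \cite{BR}.

\begin{lemma}\label{minty}
There is a constant $C$, depending only on $\tau$, such that for all
$y_1,y_2\in W^{2,\infty}(0,\tau;\R^n)$ the difference $u:=y_1-y_2$
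satisfies
\begin{equation}\label{key}
\|u\|_*+|\dot u(0)|+|\dot u(\tau)|\le
C\,\big(|\mathbf w(u)|+\D_\tau(y_1)^{1/2}+\D_\tau(y_2)^{1/2}\big)\,.
\end{equation}
For every $w\in\R^{2n}$ there is exactly one relaxed solution $x_w$ on
$[0,\tau]$ with $\mathbf w(x_w)=w$.
\end{lemma}

\begin{proof}
We take $\xi=y_2$ in the definition of $\omega(y_1,-\ddot y_1)$ and
$\xi=y_1$ in that of $\omega(y_2,-\ddot y_2)$. Adding, we obtain
$$
-\ddot u\cdot u\le2\Lambda|u|^2
+\omega(y_1,-\ddot y_1)+\omega(y_2,-\ddot y_2)\,.
$$
If $\mathbf w(u)=(a,b)$, an integration by parts gives
$$
-\int_0^\tau\ddot u\cdot u\,dt=
\|u\|_*^2-\frac{a\cdot u(0)+b\cdot u(\tau)}{\tau}\,.
$$
Hence, by (\ref{poinc}),
$\frac12\|u\|_*^2\le\tau^{-1/2}|\mathbf w(u)|\,\|u\|_*
+\D_\tau(y_1)+\D_\tau(y_2)$. Since $\tau\dot u(0)=u(0)-a$ and
$\tau\dot u(\tau)=b-u(\tau)$, this proves (\ref{key}), and with it the
uniqueness of $x_w$.

To prove existence, given $w=(a,b)$ we minimize on $H^1(0,\tau;\R^n)$
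the penalized action
$$
\int_0^\tau\Big(\frac12|\dot x|^2-U(x)\Big)dt
+\frac{|x(0)-a|^2+|x(\tau)-b|^2}{2\tau}\,.
$$
A minimizer $x$ exists by the direct method. The functional is the sum
of a smooth quadratic part and of
$\int_0^\tau(\frac\Lambda2|x|^2-U(x))\,dt$, which is convex and
continuous on $L^2$ and whose subdifferential is computed pointwise. So
there is a measurable function $p(t)\in D^+U(x(t))$ such that
$$
\int_0^\tau(\dot x\cdot\dot\varphi-p\cdot\varphi)\,dt
+\frac{(x(0)-a)\cdot\varphi(0)+(x(\tau)-b)\cdot\varphi(\tau)}{\tau}=0
$$
for every $\varphi\in H^1(0,\tau;\R^n)$. This means that $\ddot x=-p$
and $\mathbf w(x)=w$.
\end{proof}

By (\ref{key}), the maps $F_0,F_1\colon\R^{2n}\to\R^{2n}$ defined by
$$
F_0(w):=(x_w(0),\dot x_w(0))\,,\qquad
F_1(w):=(x_w(\tau),\dot x_w(\tau))
$$
are Lipschitz. As $|\ddot x_w|$ is bounded by the Lipschitz constant of
$U$, we also have
\begin{equation}\label{proper}
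|w|\le C\,(1+|F_k(w)|)\,,\qquad k=0,1\,.
\end{equation}
The relaxed solutions with datum $\zeta$ correspond to the points of
$F_0^{-1}(\zeta)$. We count them by an argument which is familiar in
nonlinear elasticity \cite{CN}.

\begin{lemma}\label{area}
Let $\mathcal G$ be the set of all $\zeta\in\R^{2n}$ such that
$F_0^{-1}(\zeta)$ is a single point $w$, at which $F_0$ has an
invertible differential. For $\zeta\in\mathcal G$ let
$\Phi(\zeta):=F_1(w)$. Then $\mathcal G$ has full measure, and the
preimage under $\Phi$ of a null set is a null set.
\end{lemma}

\begin{proof}
Let $U_\e$ be mollifications of $U$. They are $\Lambda$-semiconcave and
equi-Lipschitz. So the corresponding maps $F_k^\e$ are equi-Lipschitz
and satisfy (\ref{proper}) uniformly in $\e$. Since
$\omega(x,\nabla U_\e(x))\le2\|U-U_\e\|_\infty$, estimate (\ref{key})
shows that $F_k^\e\to F_k$ uniformly.

The Cauchy problem for $U_\e$ has a unique solution, which depends
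smoothly on the datum. Thus $F_0^\e$ is a Lipschitz bijection with a
smooth inverse, and hence a diffeomorphism. Moreover $F_1^\e$ is the
composition of $F_0^\e$ with a Hamiltonian flow, so that
$\det DF_1^\e=\det DF_0^\e$ by Liouville's theorem. Along a subsequence
these determinants all have the same sign. By the weak continuity of
Jacobians, $|\det DF_k^\e|$ converges weakly$^*$ in $L^\infty$ to
$$
J:=|\det DF_0|=|\det DF_1|\,.
$$
Using (\ref{proper}) we can pass to the limit in the change of
variables formula, and we get
\begin{equation}\label{push}
\int\varphi(F_k(w))\,J(w)\,dw=\int\varphi(\zeta)\,d\zeta
\qquad\forall\,\varphi\in C_c(\R^{2n})\,,\quad k=0,1\,.
\end{equation}
By the area formula, (\ref{push}) implies that $F_0^{-1}(\zeta)$ has
exactly one point for a.e.\ $\zeta$. The area formula also shows that
$F_0(S)$ is null whenever $\int_SJ\,dw=0$. Taking for $S$ the set where
$F_0$ has no invertible differential, we see that $\mathcal G$ has full
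measure. If $S'$ is a null Borel set, by (\ref{push}) we can take
$S=F_1^{-1}(S')$. Since $\Phi^{-1}(S')\subset F_0(S)$, the last
assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stab}]
Let $\zeta=F_0(w)\in\mathcal G$. We claim that
\begin{equation}\label{calm}
|w'-w|\le C_\zeta\,|F_0(w')-\zeta|\qquad\forall\,w'\in\R^{2n}\,.
\end{equation}
For $w'$ near $w$ this follows from the invertibility of $DF_0(w)$, and
for $|w'|$ large it follows from (\ref{proper}). On the remaining
compact set $|F_0-\zeta|$ has a positive minimum.

Given $y\in W^{2,\infty}(0,\tau;\R^n)$, let $w':=\mathbf w(y)$. By
(\ref{key}), applied to $y$ and $x_{w'}$,
$$
|F_0(w')-\zeta|\le|(y(0),\dot y(0))-\zeta|+C\,\D_\tau(y)^{1/2}\,.
$$
We use (\ref{calm}), and then (\ref{key}) for $y$ and $x_w$. With a new
constant $C_\zeta$ we obtain
$$
\|y-x_w\|_*+|(y(\tau),\dot y(\tau))-\Phi(\zeta)|\le
C_\zeta\,\big(|(y(0),\dot y(0))-\zeta|+\D_\tau(y)^{1/2}\big)\,.
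$$
By Lemma~\ref{area}, for a.e.\ $\zeta$ all the iterates
$\Phi^k(\zeta)$ are defined and belong to $\mathcal G$. We join the
corresponding relaxed solutions and apply the last inequality
successively on the intervals $[k\tau,(k+1)\tau]$, $0\le k<T/\tau$.
\end{proof}

\section{PROOF OF THE MAIN RESULT}\label{electrons}

It remains to study the electronic problem.

\begin{proposition}\label{models}
For {\rm(HF)} and {\rm(KS)} the pair $(U,P)$ is of finite type and $U$
is admissible.
\end{proposition}

Both properties are invariant under linear changes of coordinates, so
we work with the variable $R$. In both models
\begin{equation}\label{coerc}
E(R,\gamma)\ge\frac14\Tr(-\Delta\gamma)-C
+\sum_{a<b}Z_aZ_b\,G(R_a-R_b)\,,
\end{equation}
with $C$ independent of $R$. For (HF) this follows from Hardy's
inequality and from
$|\gamma(r,r')|^2\le\rho_\gamma(r)\rho_\gamma(r')$. For (KS) it follows
from the inequalities
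$\|\rho_\gamma\|_{L^3}\le C(1+\Tr(-\Delta\gamma))$,
$\|\rho_\gamma\|_{L^2}\le C\|\rho_\gamma\|_{L^3}^{3/4}$, and
$\int\rho_\gamma^{4/3}\le C\|\rho_\gamma\|_{L^3}^{1/2}$, since $G$
belongs to $L^2$ and is bounded from below.

For (HF) we use the following theorem of Lieb and Simon \cite{LS} and
Lions \cite{Lio}. We describe a state by an orthonormal basis
$(\phi_1,\dots,\phi_N)$ of its range.

\begin{theorem}\label{LSL}
In the model {\rm(HF)}, for every $R$, all minimizing sequences are
relatively compact in $H^1(\R^3)^N$. Every minimizer belongs to
$H^2(\R^3)^N$ and satisfies
\begin{equation}\label{HFeq}
\Big(-\frac12\Delta-\sum_aZ_aG(\cdot-R_a)+G*\sum_j|\phi_j|^2\Big)\phi_i
-\sum_j\big(G*(\overline{\phi_j}\phi_i)\big)\phi_j
=\sum_j\lambda_{ij}\phi_j
\end{equation}
for $i=1,\dots,N$, with a negative definite Hermitian matrix $\lambda$.
\end{theorem}

The corresponding facts for (KS) are standard, and we recall the proof.

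\begin{lemma}\label{KSfacts}
In the model {\rm(KS)} ground states exist for every $R$. If $\gamma$
is a ground state, its range is contained in the spectral subspace
$\{H\le\mu\}$ of
$$
H:=-\tfrac12\Delta-\sum_aZ_aG(\cdot-R_a)+G*\rho_\gamma+g'(\rho_\gamma)\,,
$$
where $\mu$ is the $\lceil N/2\rceil$-th eigenvalue of $H$. The rank of
$\gamma$ and the $H^2$ norms of the $L^2$-unit vectors in its range are
bounded independently of $R$ and $\gamma$. The density $\rho_\gamma$ is
continuous and strictly positive.
\end{lemma}

\begin{proof}
On a torus, the states with kinetic energy at most a given constant
form a compact set in the trace norm, and their densities form a
compact set in $L^2$. So existence follows from (\ref{coerc}) by the
direct method. As $\St$ is convex, a ground state minimizes
$\gamma'\mapsto\Tr(H\gamma')$ on $\St$. Hence
$2\cdot1_{\{H<\mu\}}\le\gamma\le2\cdot1_{\{H\le\mu\}}$.

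The potential in $H$ is bounded in $L^2$ independently of $R$ and
$\gamma$, because $\int\rho_\gamma=N$. It is therefore infinitesimally
bounded with respect to $\Delta$, with uniform constants. The min-max
principle gives uniform bounds on $|\mu|$, on the lowest eigenvalue,
and on the dimension of $\{H\le\mu\}$. The $H^2$ bound follows.

The lowest eigenvalue of $H$ is simple, and its normalized
eigenfunction $\phi_1$ can be taken strictly positive by Harnack's
inequality \cite[Section C.1]{Sim}. Its occupation number is
$\min\{2,N\}$, so that $\rho_\gamma\ge\phi_1^2>0$.
\end{proof}

We shall use the Lyapunov--Schmidt reduction in the following form.

\begin{lemma}\label{LyS}
Let $Y$, $Y'$ be real Banach spaces and let $\F$ be a smooth map from a
neighbourhood of $(s_0,u_0)\in\R^d\times Y$ into $Y'$. Assume that
$\F(s_0,u_0)=0$ and that $\partial_u\F(s_0,u_0)$ is Fredholm of index
zero. Then there are a bounded linear map $\ell\colon Y\to\R^k$ and a
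smooth $Y$-valued map $\theta$, defined near $(s_0,\ell u_0)$, such
that $u=\theta(s,\ell u)$ for every zero $(s,u)$ of $\F$ close to
$(s_0,u_0)$.
\end{lemma}

\begin{proof}
Choose $\ell$ and a linear map $B\colon\R^k\to Y'$ such that
$\partial_u\F(s_0,u_0)+B\ell$ is invertible. By the implicit function
theorem, the equation $\F(s,u)+B(\ell u-\eta)=0$ has a locally unique
solution $u=\theta(s,\eta)$, and $\theta$ is smooth.
\end{proof}

The energy is not smooth in $R$ for a fixed state, because of the
Coulomb singularities. Following \cite{Hun}, we freeze them by a change
of variables. Fix a configuration $\bar R$ of distinct nuclei and
functions $\chi_a\in C_c^\infty(X)$ with
$\chi_a(\bar R_b)=\delta_{ab}$. For $R$ in a small ball $W$ centred at
$\bar R$, the maps
$$
\kappa_R(r):=r+\sum_a\chi_a(r)(R_a-\bar R_a)
$$
are uniformly bi-Lipschitz diffeomorphisms of $X$, and
$\kappa_R(\bar R_a)=R_a$. Let $j_R:=\det D\kappa_R$ and let $Q_R$ be
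the unitary operator $Q_R\phi:=j_R^{1/2}\,\phi\circ\kappa_R$. If
$\gamma$ is a ground state at $R$, we call $Q_R\gamma Q_R^{-1}$ a
\emph{distorted ground state} at $R$. These are the minimizers on $\St$
of
$$
\tilde E(R,\gamma):=E(R,Q_R^{-1}\gamma Q_R)\,.
$$
The functional $\tilde E$ is obtained from $E$ by replacing $\Delta$,
$G(r-r')$, $G(r-R_a)$, and $g(\rho)$ by
$$
\Delta_R:=Q_R\Delta Q_R^{-1},\quad
G_R(r,r'):=G(\kappa_R(r)-\kappa_R(r')),\quad
G_R(r,\bar R_a),\quad j_R\,g(\rho/j_R)\,.
$$
The coefficients of $\Delta_R$ are smooth in $(R,r)$, and constant for
$r$ outside a compact set. Let $d$ be the distance on $X$. We have
$|D^kG|\le C_k\,d(\cdot,0)^{-1-k}$ and
$|\chi_a(r)-\chi_a(r')|\le C\,d(r,r')$, and $\kappa_R$ is affine in
$R$. Hence $|\partial_R^\alpha G_R(r,r')|\le C_\alpha/d(r,r')$ for
every $\alpha$. By Hardy's inequality,
\begin{equation}\label{hardy}
\sup_{R\in W,\ r'\in X}
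\|\partial_R^\alpha G_R(\cdot,r')\,\psi\|_{L^2}
\le C_\alpha\|\psi\|_{H^1}\,.
\end{equation}

By a \emph{smooth family} we mean a map
$\Gamma\colon W\times A\to\St$, with $A\subset\R^m$ open, of the form
$$
\Gamma(R,z)=\sum_{i,j=1}^L
c_{ij}(z)\,|\psi_i(R,z)\rangle\langle\psi_j(R,z)|\,,
$$
where the $c_{ij}$ are smooth and the $\psi_i$ are smooth with values
in $H^2(X)$. For (KS) we require also that the density of
$\Gamma(R,z)$ be strictly positive.

\begin{lemma}\label{family}
If $W$ is small enough, there are a smooth family
$\Gamma\colon W\times A\to\St$ and a compact set $A_0\subset A$ such
that, for every $R\in W$, every distorted ground state at $R$ is equal
to $\Gamma(R,z)$ for some $z\in A_0$.
\end{lemma}

\begin{proof}
Finitely many smooth families can be merged into one: we add dummy
parameters and zero terms, and we translate the parameter sets so that
they become disjoint. So in each model it is enough to prove two facts,
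for a suitable topology. The first is that every sequence of distorted
ground states at points $R^k\to\bar R$ has a subsequence converging to
a ground state at $\bar R$. The second is that the statement holds for
the distorted ground states close to a given ground state at $\bar R$.
A finite covering then gives the conclusion.

\emph{The model {\rm(HF)}.}
Let $\psi=(\psi_1,\dots,\psi_N)$ be an orthonormal basis of the range
of a distorted ground state. Conjugating (\ref{HFeq}) by $Q_R$, we
obtain an equation $\F(R,\lambda,\psi)=0$, where
$$
\F(R,\lambda,\psi)=-\tfrac12\Delta_R\psi-\lambda\psi+\mathcal V(R,\psi)\,.
$$
Here $\mathcal V$ is the sum of a linear and a cubic term in $\psi$,
with kernels $G_R$. By (\ref{hardy}) it is smooth from
$W\times(H^1)^N$ into $(L^2)^N$, regarded as real spaces. So $\F$ is
smooth, with values in $(L^2)^N$, for $\psi\in(H^2)^N$.

Let $(\lambda^k,\psi^k)$ correspond to distorted ground states at
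$R^k\to\bar R$. By (\ref{coerc}) the sequence $\psi^k$ is bounded in
$(H^1)^N$, and $\tilde E(R^k,\cdot)\to E(\bar R,\cdot)$ uniformly on
bounded sets. Hence $\psi^k$ is a minimizing sequence at $\bar R$. By
Theorem~\ref{LSL} a subsequence converges in $(H^1)^N$ to a minimizer.
Testing the equation with $\psi^k$ we see that $\lambda^k$ converges,
and then the equation shows that $\Delta_{R^k}\psi^k$ converges in
$(L^2)^N$. The operators $1-\Delta_{R^k}\colon H^2\to L^2$ converge in
norm to the isomorphism $1-\Delta$. Therefore $\psi^k$ converges in
$(H^2)^N$.

Now let $(\bar\lambda,\phi)$ correspond to a ground state at $\bar R$.
Since $\bar\lambda$ is negative definite, $-\frac12\Delta-\bar\lambda$
is an isomorphism from $(H^2)^N$ onto $(L^2)^N$. We claim that
$\partial_\psi\mathcal V(\bar R,\phi)$ is compact between these spaces.
Some of its terms are multiplications by potentials in
$L^2_{\rm loc}$ which vanish at infinity, and these are compact. The
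others have the form $\xi\mapsto\phi_i\,(G*(\overline{\phi_j}\,\xi_l))$,
up to complex conjugations. If $\xi\to0$ weakly in $(L^2)^N$, the
convolution tends to zero pointwise and boundedly, by Hardy's
inequality. So these terms are compact by dominated convergence.

Thus Lemma~\ref{LyS} applies with $s=(R,\lambda)$, and all solutions
close to $(\bar R,\bar\lambda,\phi)$ satisfy
$\psi=\theta(R,\lambda,\ell\psi)$. Let $A$ be a small open ball centred
at $(\bar\lambda,\ell\phi)$ and let $A_0$ be a smaller closed
concentric ball. For $z\in A$ let $\Gamma(R,z)$ be the orthogonal
projection onto the span of the components of $\theta(R,z)$. These
components are almost orthonormal, so the Gram--Schmidt process shows
that $\Gamma$ is a smooth family. It has the required local property.

\emph{The model {\rm(KS)}.}
We use the topology given by the trace norm of the states and the
uniform norm of their densities. The compactness property follows from
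Lemma~\ref{KSfacts} and from the compact embedding of $H^2(X)$ into
$H^1(X)\cap C(X)$. The limits are ground states because the energies
converge and $U$ is upper semicontinuous.

Let $\bar\gamma$ be a ground state at $\bar R$, with density
$\bar\sigma>0$. For real $\sigma\in C(X)$ close to $\bar\sigma$ we set
$$
H(R,\sigma):=-\frac12\Delta_R-\sum_aZ_aG_R(\cdot,\bar R_a)
+\int G_R(\cdot,r')\sigma(r')\,dr'+g'(\sigma/j_R)\,.
$$
This self-adjoint operator depends smoothly on $(R,\sigma)$ as a
bounded operator from $H^2$ into $L^2$. If $\sigma$ is the density of a
distorted ground state, then $H(R,\sigma)$ is the conjugate by $Q_R$ of
the operator in Lemma~\ref{KSfacts}. Choose $L\ge N/2$ such that the
$L$-th and the $(L+1)$-th eigenvalues of $H(\bar R,\bar\sigma)$ are
distinct. This is possible because the eigenvalues tend to infinity.
For $(R,\sigma)$ near $(\bar R,\bar\sigma)$, Riesz projections and the
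Gram--Schmidt process give an orthonormal basis $\psi_i(R,\sigma)$,
$1\le i\le L$, of the spectral subspace of the first $L$ eigenvalues,
which is smooth with values in $H^2$. For a Hermitian $L\times L$
matrix $c$ let
$$
\Gamma_0(R,c,\sigma):=
\sum_{i,j}c_{ij}\,|\psi_i(R,\sigma)\rangle\langle\psi_j(R,\sigma)|\,,
\qquad
\F(R,c,\sigma):=\sigma-\rho_{\Gamma_0(R,c,\sigma)}\,.
$$
We have $\Gamma_0\in\St$ whenever $c$ belongs to
$\mathcal C:=\{0\le c\le2,\ \operatorname{tr}c=N\}$.

By Lemma~\ref{KSfacts},
$\bar\gamma=\Gamma_0(\bar R,\bar c,\bar\sigma)$ for some
$\bar c\in\mathcal C$. By the same lemma, every distorted ground state
close to $\bar\gamma$, with density $\sigma$, is equal to
$\Gamma_0(R,c,\sigma)$ with $c\in\mathcal C$ close to $\bar c$. In
particular $\F(R,c,\sigma)=0$. The density of $\Gamma_0$ is a smooth
function of $(R,c,\sigma)$ with values in the algebra $H^2(X)$, which
is compactly embedded in $C(X)$. So $\partial_\sigma\F$ is a compact
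perturbation of the identity of $C(X)$, and Lemma~\ref{LyS} gives
$\sigma=\theta(R,c,\ell\sigma)$.

It remains to parametrize $\mathcal C$ by an open set. Let
$d_1,\dots,d_h$ be the vertices of the polytope of the diagonal
matrices in $\mathcal C$. For $S$ Hermitian and
$s\in\R^h\setminus\{0\}$ let
$$
c(S,s):=\exp(iS)\Big(|s|^{-2}\sum_{l=1}^hs_l^2\,d_l\Big)\exp(-iS)
\in\mathcal C\,.
$$
This smooth map sends the compact set $\{\|S\|\le\pi,\ |s|=1\}$ onto
$\mathcal C$. Let $A$ be the set of all $z=(S,s,\eta)$ such that the
distance of $(c(S,s),\eta)$ from $(\bar c,\ell\bar\sigma)$ is less than
$2\e$. Let $A_0$ be the subset where this distance is at most $\e$,
$\|S\|\le\pi$, and $|s|=1$. We define
$$
\Gamma(R,z):=\Gamma_0\big(R,c(S,s),\theta(R,c(S,s),\eta)\big)\,.
$$
If $\e$ and $W$ are small, its density is uniformly close to
$\bar\sigma$, and hence positive. So $\Gamma$ is a smooth family with
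the required local property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{models}]
Let $\Gamma$ be given by Lemma~\ref{family}, and set
$$
\gamma(R,z):=Q_R^{-1}\Gamma(R,z)Q_R\,,\qquad
e(R,z):=E(R,\gamma(R,z))=\tilde E(R,\Gamma(R,z))\,.
$$
Then $e\ge U$. The second expression shows that $e$ is smooth, by
(\ref{hardy}) and, for (KS), by the positivity of the density. The
ground states at $R\in W$ are exactly the states $\gamma(R,z)$ with
$z\in Z(R)$. It remains to show that
\begin{equation}\label{HellF}
\partial_Re(R,z)=(\partial_RE)(R,\gamma(R,z))
\qquad\text{for }z\in Z(R)\,.
\end{equation}
By Hardy's inequality and the continuity of translations, the function
$(R_a,\phi)\mapsto\int G(r)|\phi(r+R_a)|^2\,dr$ is of class $C^1$ on
$\R^3\times H^1$. It follows that $E$ is a $C^1$ function of the
nuclear positions and of finitely many orbitals in $H^1$. The orbitals
$Q_R^{-1}\psi_i(R,z)$ are of class $C^1$ with values in $H^1$, because
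the $\psi_i$ are smooth with values in $H^2$. Hence
$f(R,R'):=E(R,\gamma(R',z))$ is of class $C^1$, and $e(R,z)=f(R,R)$. If
$z\in Z(R)$, the function $f(R,\cdot)$ has a minimum at $R'=R$. This
gives (\ref{HellF}).

Thus $(U,P)$ is of finite type. In particular $U$ is locally
semiconcave, and it is admissible by (\ref{coerc}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{models} we have $P\subset D^+U$, so the scheme
(\ref{verlet}) produces discrete evolutions in the sense of
Section~\ref{prelim}. By Lemmas~\ref{cutoff} and~\ref{defect} they are
defined on $[0,T]$ for $\delta$ small, and every sequence with
$\delta\to0$ has a subsequence converging weakly$^*$ in $W^{2,\infty}$
to a curve $x\colon[0,T]\to\Om$. By Proposition~\ref{strong} the
convergence is strong in $H^2$, and $-\ddot x\in P(x)$ a.e. This holds
for every datum, so we can restart at the times $T,2T,\dots$ and extend
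$x$ to a solution of (\ref{incl}) on $[0,\infty)$.

We now select the ground states. Cover $\Om$ by countably many compact
sets $W'$, each contained in one of the neighbourhoods $W$ considered
above. The map $(x,z)\mapsto(x,\partial_xe(x,z))$ is a continuous
surjection from the compact set $\{(x,z):x\in W',\ z\in Z(x)\}$ onto
the graph of $P$ over $W'$. It therefore has a Borel right inverse.
Composing it with $t\mapsto(x(t),-\ddot x(t))$ and with the continuous
map $(x,z)\mapsto\gamma(x,z)$, we obtain a measurable function
$\gamma(t)$. By (\ref{HellF}), the pair $(x,\gamma)$ is a
Born--Oppenheimer evolution. Conversely, the trajectory of every
evolution is a relaxed solution, and so it satisfies (\ref{energy}).
This proves (a) and (b).

Choose compact sets $B_k\subset\Om\times\R^n$ whose interiors cover
$\Om\times\R^n$. For every $k$ and every integer $T\ge1$ we apply
Proposition~\ref{stab} to the function $\tilde U$ which
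Lemma~\ref{cutoff} associates with $B_k$ and $T$. Let $\mathcal N$ be
the part of $\Om\times\R^n$ covered by these countably many exceptional
sets. Relaxed solutions have zero defect, so Proposition~\ref{stab}
gives (c) and the first estimate in (d). To obtain the second one we
take $y=x^\delta$, and we use Lemma~\ref{defect}, the embedding of
$H^1(0,T)$ into $C([0,T])$, and (\ref{interp}).
\end{proof}

\section{EXAMPLE}\label{example}

In this section we examine the simplest crossing of two energy levels.
Let $\Om=\R$, and let $h$ be a smooth function which vanishes on
$[-10,10]$ and is equal to $x^2$ for $|x|$ large. We consider two
states, with energies $h(x)\pm x$. Then $U(x)=h(x)-|x|$ is admissible,
$(U,P)$ is of finite type, and $P(0)=\{-1,1\}$.

For the datum $(0,0)$ the relaxed solutions on $[0,1]$ are
$x(t)=\pm\frac12\,(\max\{t-s,0\})^2$, with $0\le s\le1$. Only the two
curves with $s=0$ satisfy $-\ddot x\in P(x)$. So uniqueness can fail
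for some data, and Proposition~\ref{strong} does select among the
relaxed solutions. If instead we mollify $U$ with an even kernel and
pass to the limit, we get $x\equiv0$, which does not solve
(\ref{incl}). The minimality of the states is essential. If we choose
the higher level $h(x)+|x|$, the conservation of energy forces
$x\equiv0$, and the corresponding inclusion has no solution with this
datum.

Finally, let $-\frac12<x_0<0$ and $1<v_0<2$. On $[0,2]$ the solution is
unique. It crosses the origin with positive speed at a time $t_*<1$,
where its acceleration jumps from $-1$ to $1$. Let
$\delta:=t_*/(k+\frac14)$, with $k$ a large integer. Then
$x_i=x(t_i)<0$ for $i\le k$, while $x_i>0$ for the later indices. Hence
the acceleration of $x^\delta$ jumps at the time
$(k+\frac12)\delta=t_*+\delta/4$, and
$$
\dot x(t)-\dot x^\delta(t)=\delta/2
\qquad\text{for }t_*+\delta/4\le t\le2\,.
$$
In particular $x(2)-x^\delta(2)\ge\delta/2$. Thus, in the class of
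pairs of finite type, the order of convergence in
Theorem~\ref{main}(d) is attained on an open set of data.

\end{document}
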